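# Local alignment scores beyond the Dembo–Karlin–Zeitouni condition using extreme-value theory with common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence database is searched by scoring the gapless alignments of a query of length $m$ with a database of length $n$. The significance of the best score is usually judged by the Karlin–Altschul formula, which Dembo, Karlin and Zeitouni proved in 1994 under an entropy condition. We determine the law of the best score when that condition fails. We treat the alignments as random walks that share one source of noise, the query, and evaluate this noise at the critical alignment length. For integer scores that do not split into a query part and a database part, we obtain the asymptotic law whenever $m\approx n^r$ with $r>0$, including $m=n$. On the boundary of the condition, the Karlin–Altschul constant is halved. Beyond it, the Gumbel slope changes and a $\log\log n$ term appears, until the query alone limits the score. For queries of length proportional to $\log n$, we obtain Gaussian limits and maxima of a Slepian process.

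## 1. Introduction

Database search is a routine step in molecular biology. Programs such as BLAST compare a query with a long database, report the best-scoring pair of segments, and attach a $p$-value. For gapless alignments, this $p$-value rests on the formula of Karlin and Altschul (1990) for the best score $M$ of two random sequences:
$$\mathbb P(M<s)\approx\exp\big(-Kmn\,e^{-\theta_*s}\big).\tag{1.1}$$

The formula treats the $mn$ starting points as nearly independent, although they are built from only $m+n$ letters. If a high score requires a query segment of unusual composition, the query may be too short to contain one. Dembo, Karlin and Zeitouni (1994b) proved (1.1) under an entropy condition, called (E′), that excludes this. The condition can fail for equal lengths and the simplest scoring scheme. To our knowledge, the limit law outside (E′) has been open since then. In this paper we find it for integer scores.

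***Common noise.*** Our starting point is an idea of Meijer, Schol, van Jaarsveld, Vlasiou and Zwart (2021), who study the longest of $N$ queues fed by one arrival stream. They show that the relevant supremum is attained near a deterministic multiple of $\log N$. The shared noise can therefore be frozen at that time, where it contributes one Gaussian variable of size $\sqrt{\log N}$. In our problem, database positions act as the queues, the query as the arrival stream, and the alignment length as time.

***New extreme-value limits.*** Let $m\approx n^r$. On the boundary of (E′), the frozen Gaussian variable removes half of the alignments counted by (1.1). Beyond the boundary, a few exceptional query segments dominate, and we obtain
$$\mathbb P(M<s)\approx\exp\Big(-\mathcal K\,m\Big(\frac{n\,e^{-\theta s}}{\sqrt{\log n}}\Big)^{a}\Big),\qquad 0<a<1,\quad a\theta<\theta_*<\theta .$$
For some scores there is a second boundary, after which the database matches the best query segment perfectly.

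***Short queries.*** When $m$ is proportional to $\log n$, the common noise can dominate. The fluctuations are then of order $\sqrt{\log n}$ and are not of Gumbel type.

***Overview.*** Section 2 reviews earlier work and Section 3 introduces the model. Our main result, Theorem 4.1, is in Section 4. Section 5 treats short queries, and Section 6 concludes and lists the cases we do not cover. All proofs are in Appendix A.

## 2. Literature Review

For one sequence, the maximal segment score has a Gumbel-type law (Iglehart 1972, Karlin and Dembo 1992). For two sequences, Arratia and Waterman (1985) found a phase transition in the growth rate of the longest exact match. Arratia et al. (1990) obtained distributional approximations under restrictions on the letter laws and lengths.

The closest work is that of Dembo et al. (1994a,b). Their first paper identifies the limit of $M/\log n$, also outside (E′). The second proves (1.1) under (E′). Hansen (2006) extends the Gumbel approximation to Markov chains under an analogous condition. Basrak and Planinić (2021) describe the point process of high scores, again under (E′). We determine the law of $M$ in the remaining range, where we know of no result beyond the first order. From Dembo et al. (1994b) we take the use of typical pair frequencies to control overlapping alignments.

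The freezing argument is from Meijer et al. (2021, Section 5.1); Schol et al. (2023) extend it to random walks. There the Gaussian term exceeds all other fluctuations. In Section 4 we need precision of order one, so we combine freezing with the renewal theorem.

Several other ingredients have precedents. Our size-biasing of clusters follows the spirit of Siegmund and Yakir (2000). The two-level structure resembles the generalized random energy model (Bovier and Kurkova 2004), and the stable law in Proposition 4.4 arises much as in Kesten et al. (1975). Dembo and Kontoyiannis (1999) found Gaussian fluctuations for approximate matches to a fixed template, which are close to the Gaussian case of Theorem 5.1.

## 3. Model and preliminaries

***Model.*** Let $(X_i)_{i\in\mathbb Z}$ and $(Y_j)_{j\in\mathbb Z}$ be independent i.i.d. sequences on finite alphabets, with laws $p$ and $q$ of full support. The score function $F$ satisfies the following throughout.

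**Assumption 3.1.** *$F$ is integer-valued, its values have greatest common divisor 1, and $\mathbb EF(X,Y)<0<\max F$. Moreover, $F$ is not of the form $F_1(x)+F_2(y)$.*

An *alignment* $\alpha=(i,j,\Delta)$ has query segment $\omega=(i,i+\Delta]$ and score $S(\alpha)=\sum_{k=1}^\Delta F(X_{i+k},Y_{j+k})$. The best score is
$$M=\max\{S(i,j,\Delta):\ 0\le i\le m-\Delta,\ 0\le j\le n-\Delta\}.$$
For a function $g$ of a query letter, write $g(\omega)=\sum_{k\in\omega}g(X_k)$. We use
$$\Lambda_\theta(x)=\log\mathbb Ee^{\theta F(x,Y)},\qquad f(x)=\max_yF(x,y),\qquad \ell(x)=-\log\mathbb P\big(F(x,Y)=f(x)\big).$$
Primes on $\Lambda$ denote derivatives in $\theta$. Let $d$ be the greatest common divisor of all differences $F(x,y)-F(x,y')$.

***One-sequence constants.*** Let $g$ be an integer-valued function of a random letter, with negative mean and positive maximum. Let $\theta_g>0$ solve $\mathbb Ee^{\theta_gg}=1$, and let $d_g$ be the greatest common divisor of the values of $g$. Write $g[k]$ for the sum of $g$ over $k$ i.i.d. letters, and $\tilde{\mathbb P}$ for the law under which each letter is tilted by $e^{\theta_gg}$. The Karlin–Dembo constant is
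$$K_g=\frac{d_g\,\mathbb P(g[k]\le0\ \forall k\ge1)^2\;\tilde{\mathbb P}(g[k]>0\ \forall k\ge1)^2}{(1-e^{-\theta_gd_g})\,\tilde{\mathbb E}g}.$$
We use this for $g=F$, whose letters are pairs, and write $\theta_*=\theta_F$. When $\mathbb Ef(X)<0$, we also use it for $g=f$.

***Tilted pair laws.*** Let $\theta_0=\sup\{\theta:\mathbb E\Lambda_\theta(X)<0\}\in[\theta_*,\infty]$. Put $a(\theta_*)=1$. For $\theta_*<\theta<\theta_0$, let $a=a(\theta)\in(0,1)$ solve $\mathbb Ee^{a\Lambda_\theta(X)}=1$. Writing $\Lambda=\Lambda_\theta$, define the probability law
$$\nu(x,y)=p(x)q(y)\,e^{\theta F(x,y)-(1-a)\Lambda(x)} .$$
Let $\bar F=\mathbb E_\nu F$ and $\bar\Lambda=\mathbb E_\nu\Lambda$. Let $H$, $H_X$, $H_Y$ be the relative entropies of $\nu$ and its marginals $\nu_X$, $\nu_Y$ with respect to $p\times q$, $p$, $q$. Then
$$H_X=a\bar\Lambda,\qquad H-H_X=\theta\bar F-\bar\Lambda .\tag{3.1}$$

***Thresholds.*** Put $\varrho(\theta)=H_X/(H-H_X)$. Define
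$$r_-=\varrho(\theta_*),\qquad r_+=\frac{H-H_Y}{H_Y}\Big|_{\theta=\theta_*}\in(0,\infty].$$
If $\mathbb Ef(X)<0$, set $r_s=\theta_f\tilde{\mathbb E}f/\tilde{\mathbb E}\ell$, with the tilt $e^{\theta_ff}$. Otherwise set $r_s=0$.

For $m=n$, condition (E′) is $H>2\max(H_X,H_Y)$ at $\theta_*$, that is, $r_-<1<r_+$. For example, take two letters, scores $+1$ for a match and $-1$ for a mismatch, $p=(0.6,0.4)$ and $q=(0.1,0.9)$. Then $H\approx0.0516$ and $H_X\approx0.0324$, so $r_-\approx1.68$ and (E′) fails.

***Conventions.*** Write $L=\log n$ and $h=\lceil L^{1/10}\rceil$. The constants $c,C>0$ may change from line to line, and $Z$ is standard normal. A quantity is *negligible* if it is $O(\exp(-L^c))$. We write w.h.p. for "with probability tending to one".

A segment of a scored sequence is *locally maximal* if, for all $1\le k\le h$:

- its first $k$ scores have a positive sum, and so do its last $k$ scores (the inner conditions);
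- the $k$ scores just before it have a nonpositive sum, and so do the $k$ scores just after it (the outer conditions).

For an alignment, this refers to the pairs on its diagonal.

### 3.1. Preliminary results

The first lemma shows how the thresholds are ordered.

**Lemma 3.2.**
1. *Always $H>H_X+H_Y$. Hence $r_-<r_+$.*
2. *If $r_-=0$, then $r_s=0$. If $r_->0$, then on $[\theta_*,\theta_0)$ the function $\varrho$ decreases strictly and continuously from $r_-$ to $r_s$, and $a\theta$ decreases strictly.*
3. *For all but countably many $\theta\in(\theta_*,\theta_0)$, the values of $\Lambda_\theta$ generate a dense subgroup of $\mathbb R$.*

The next lemma is a local limit theorem for the database noise.

**Lemma 3.3.** *Fix $\theta,c>0$. Let $x_1,\dots,x_\Delta$ contain every letter at least $c\Delta$ times. Draw independent $y_k$ with laws $q(y)e^{\theta F(x_k,y)-\Lambda_\theta(x_k)}$, and put $S=\sum F(x_k,y_k)$, $\mu=\sum\Lambda'_\theta(x_k)$, $V=\sum\Lambda''_\theta(x_k)$. Then $S\equiv\sum f(x_k)\pmod d$. As $\Delta\to\infty$, uniformly in the word and in $t$ from this residue class,*
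$$\mathbb P(S=t)=\frac{d}{\sqrt{2\pi V}}\big(e^{-(t-\mu)^2/2V}+o(1)\big).$$

We now state the freezing argument in the form we need. Consider i.i.d. letters from a finite set and three functions of a letter: a real $g$ with mean $\bar g>0$, a $\mathbb Z_d$-valued $g_0$, and a real $g_1$ with mean zero and variance $\sigma_1^2$. Let $\mathbb G$ be the closed subgroup of $\mathbb R\times\mathbb Z_d$ generated by the values of $(g,g_0)$. Let $\mathfrak h$ be its Haar measure, normalized so that $\mathfrak h([0,T]\times\mathbb Z_d)\sim T$.

**Lemma 3.4 (Freezing).** *Fix $C$. Let $\varphi(v,\rho,z)$ be $C$-Lipschitz in $(v,z)$, with $|\varphi|\le Ce^{-|v|/C}$. Put $k_0=u/\bar g$. As $u\to\infty$, uniformly in $\varphi$,*
$$\sum_{k\ge0}\mathbb E\,\varphi\Big(g[k]-u,\ g_0[k],\ \frac{g_1[k]}{\sqrt{k_0}}\Big)=\frac1{\bar g}\int_{\mathbb G}\mathbb E\,\varphi(v-u,\rho,\sigma_1Z)\,\mathfrak h(dv,d\rho)+o(1).$$
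*Moreover, $\sum_k\mathbb Ee^{-|g[k]-u|/C}$ is bounded in $u$. If $u\asymp L$ and $\epsilon>0$, its terms with $|k-k_0|\ge\epsilon L^{2/3}$ have a negligible sum.*

The factor $1/2$ on both phase boundaries comes from the following consequence.

**Lemma 3.5.** *Let $g$ be as in the definition of $K_g$, let $g_1$ be any real function of a letter, and put $\kappa=\tilde{\mathbb E}g_1/\tilde{\mathbb E}g$. Let $s\asymp L$ be a positive multiple of $d_g$. Then*
$$e^{\theta_gs}\sum_{|\Delta-s/\tilde{\mathbb E}g|\le L^{2/3}}\mathbb P\big(g[\Delta]\ge s,\ g_1[\Delta]\le y,\ (0,\Delta]\text{ is locally maximal for }g\big)$$
*tends to $K_g$ if $y\ge\kappa s+cL$. It tends to $K_g/2$ if $y=\kappa s+o(\sqrt L)$ and $g_1\not\equiv\kappa g$.*

## 4. The basic model: polynomially related lengths

In this section $\log m=rL+o(\sqrt L)$ for a fixed $r>0$. Exchanging the two sequences maps $(r,r_-,r_+)$ to $(1/r,1/r_+,1/r_-)$. Since $r_-<r_+$, we may therefore assume $r<r_+$.

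### 4.1. Extreme value limit

**Theorem 4.1.** *Let $0<r<r_+$. Uniformly in $s\in\mathbb Z$,*
$$\mathbb P(M<s)=e^{-\lambda}+o(1),$$
*where $\lambda$ is as follows and $\bar s=d_f\lceil s/d_f\rceil$.*

| Case | Range | $\lambda$ |
|---|---|---|
| (a) | $r>r_-$ | $K_F\,mn\,e^{-\theta_*s}$ |
| (b) | $r=r_-$ | $\frac12K_F\,mn\,e^{-\theta_*s}$ |
| (c) | $r_s<r<r_-$ | $\mathcal K(u,s)\,m\,e^{-au}$ |
| (d) | $r=r_s$ | $\frac12K_f\,m\,e^{-\theta_f\bar s}$ |
| (e) | $r<r_s$ | $K_f\,m\,e^{-\theta_f\bar s}$ |

*In case (c), $\theta$ is the unique solution of $\varrho(\theta)=r$, $a=a(\theta)$, and $u=\theta s-L+\frac12\log L$. The function $\mathcal K$, defined in (4.4), is bounded away from zero and infinity. It equals the constant (4.5) if the values of $\Lambda_\theta$ generate a dense subgroup of $\mathbb R$, which holds for all but countably many $r$. Otherwise it is periodic.*

Case (a) is the range of condition (E′), and we include it because it needs no extra work. Cases (b)–(e) are the new ones. In particular, in case (c),
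$$M=\frac1\theta\Big(\log n+\frac1a\log m-\frac12\log\log n\Big)+O_{\mathbb P}(1).$$

The heuristic picture is this. Given the query, a segment $\omega$ receives roughly $ne^{\Lambda(\omega)-\theta s}$ database hits. Formula (1.1) averages this over all conceivable segments, but the query contains none with $\Lambda(\omega)$ much above $(\log m)/a$. Among the segments that carry the average, $\Lambda(\omega)$ is Gaussian with width of order $\sqrt L$. Its centre is below the cap in (a), on the cap in (b), and above the cap in (c).

The proof of (a)–(c) has three parts. Since $\mathbb P(M<s)$ is monotone in $s$, it suffices to consider sequences $s$ with $\lambda\asymp1$, and we do so from now on. In (a) and (b), put $\theta=\theta_*$, $a=1$ and $u=\theta s-L$. Thus $me^{-au}\asymp1$ in all three cases. The *critical length* and its window are
$$\Delta_0=s/\bar F,\qquad\mathcal D=\{\Delta:|\Delta-\Delta_0|\le L^{2/3}\}.$$

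By (3.1), $\Delta_0=\log(mn)/H+O(1)$ in (a), and $\Delta_0=L/(H-H_X)+o(\sqrt L)$ in (b) and (c). Hence
$$\Delta_0\bar\Lambda\le u-cL\ \text{ in (a)},\qquad \Delta_0\bar\Lambda=u+o(\sqrt L)\ \text{ in (b) and (c)}.\tag{4.1}$$
Using $r<r_+$ in (a), and $H-H_Y>H_X$ in (b) and (c), we also get
$$\Delta_0(H-H_Y)\ge\log m+cL.\tag{4.2}$$

Call $\alpha$ *high* if $S(\alpha)\ge s$ and $\Lambda(\omega)\le u+\log^2L$. Call it *typical* if, for every $k\le\Delta$, each pair $(x,y)$ occurs among its first $k$ pairs within $L^{2/3}$ of $k\nu(x,y)$ times.

**Lemma 4.2 (Critical length).** *W.h.p. no query segment with $0\le i<m$ has $\Lambda(\omega)>u+\log^2L$. Among alignments with $0\le i<m$ and $0\le j<n$, the expected number of high ones that have $\Delta\notin\mathcal D$, are not typical, or are not contained in $(h,m-h]\times(h,n-h]$ is negligible.*

For $\alpha=(i,0,\Delta)$ with query segment $\omega$, define
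$$w_\omega=n\,\mathbb P\big(S(\alpha)\ge s,\ \alpha\text{ is locally maximal}\mid X\big),\qquad Q=\sum_{0\le i<m}\ \sum_{\Delta\in\mathcal D}w_\omega .$$

**Proposition 4.3 (Database noise).** *In cases (a)–(c), $\mathbb P(M<s\mid X)-e^{-Q}\to0$ in probability.*

**Proposition 4.4 (Query noise).** *In cases (a) and (b), $Q-\lambda\to0$ in probability. In case (c), for every $t>0$,*
$$\mathbb Ee^{-tQ}=\exp\big(-t^a\,\mathcal K(u-\log t,s)\,me^{-au}\big)+o(1).$$

Thus, in case (c) with constant $\mathcal K$, the conditional number of expected hits $Q$ does not concentrate. It is asymptotically a positive $a$-stable variable.

### 4.2. The constant in case (c)

We describe the query around one end of an exceptional segment. Let $(x_k)_{k\in\mathbb Z}$ be independent, with law $\nu_X$ for $k\le0$ and law $p$ for $k\ge1$. Define $D_0=R_0=0$ and, for all $k\in\mathbb Z$,
$$D_k-D_{k-1}=\Lambda(x_k),\qquad R_k-R_{k-1}=f(x_k).$$
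Given these letters and $k$, draw independent $y_l$ from $\nu(\cdot\mid x_l)$ for $l\le k$ and from $q$ for $l>k$. Let $U_k$ be the conditional probability that
$$\sum_{l=k-t+1}^kF(x_l,y_l)>0\ge\sum_{l=k+1}^{k+t}F(x_l,y_l)\qquad\text{for all }t\ge1.\tag{4.3}$$

Hats denote an independent copy, for the other end. For $\rho\in\mathbb Z_d$, put $\chi(\rho)=d\sum_{t\ge0,\,t\equiv\rho}e^{-\theta t}$ and
$$A(\rho)=\sum_{k,l\in\mathbb Z}e^{D_k+\hat D_l}\,U_k\hat U_l\,\chi(\rho+R_k+\hat R_l),\qquad A_0(\rho)=U_0\hat U_0\,\chi(\rho).$$
The series converges almost surely, because $\mathbb E\Lambda(X)<0<\bar\Lambda$. Also $\mathbb EU_0>0$, because $\mathbb EF<0<\bar F$. Set
$$\tau=\frac{\mathbb E_\nu\Lambda''}{H-H_X},\qquad\sigma^2=\frac{\operatorname{Var}_\nu(\Lambda'-\bar F\Lambda/\bar\Lambda)}{\mathbb E_\nu\Lambda''},\qquad\phi(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi\tau}},$$
and, with $0/0=0$,
$$\Psi(v,\rho,z)=e^{-av}\,\frac{A_0(\rho)}{A(\rho)}\Big(1-\exp\big(-e^v\phi(z)A(\rho)\big)\Big).$$

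Let $\mathbb G$ and $\mathfrak h$ be as in Lemma 3.4, for $(g,g_0)=(\Lambda,f\bmod d)$. We define
$$\mathcal K(u,s)=\frac1{\bar\Lambda}\int_{\mathbb G}\mathbb E\,\Psi(v-u,\rho-s,\sigma Z)\,\mathfrak h(dv,d\rho).\tag{4.4}$$
Since $0\le\Psi\le e^{-av}\min(1,Ce^v)$, this function is finite and continuous. It is positive and invariant under $\mathbb G$, which has compact quotient. It is therefore bounded away from zero and infinity.

By Assumption 3.1, the values of $f$ generate $\mathbb Z_d$. If those of $\Lambda$ generate a dense subgroup of $\mathbb R$, then $\mathbb G=\mathbb R\times\mathbb Z_d$, and integrating over $v$ and $Z$ gives
$$\mathcal K=\frac{\Gamma(1-a)}{a\bar\Lambda\,(2\pi\tau)^{a/2}\sqrt{1+a\sigma^2}}\cdot\frac1d\sum_{\rho\in\mathbb Z_d}\mathbb E\big[A_0(\rho)A(\rho)^{a-1}\big].\tag{4.5}$$

## 5. Short queries

We now let $m=\lfloor\gamma L\rfloor$ and assume $\mathbb Ef(X)>0$, so that $\theta_0<\infty$. Put $\psi(\theta)=\mathbb E\Lambda_\theta(X)$. The function $J(\theta)=\theta\psi'(\theta)-\psi(\theta)$ increases strictly from $0$ to $\mathbb E\ell(X)$. Let $\gamma_0=1/J(\theta_0)$.

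**Theorem 5.1.** *Let $\gamma>1/\mathbb E\ell(X)$ and $\bar\gamma=\min(\gamma,\gamma_0)$, and let $\theta$ solve $\bar\gamma J(\theta)=1$. With $W$ a standard Brownian motion,*
$$\frac{\theta M-L-m\psi(\theta)}{\sqrt L}\ \xrightarrow{d}\ \sqrt{\operatorname{Var}\Lambda_\theta(X)}\ \max_{0\le t\le\gamma-\bar\gamma}\big(W(t+\bar\gamma)-W(t)\big).$$

For $\gamma\le\gamma_0$, the best alignment uses almost the whole query and the limit is Gaussian. For $\gamma>\gamma_0$, a window of critical length slides along the query, and the limit is the maximum of the Slepian process studied by Shepp (1971). In that range $\theta=\theta_0$, and the limit is nondegenerate exactly when $r_->0$.

## 6. Conclusions

We determined the law of the best gapless alignment score without condition (E′), for integer scores and polynomially related lengths. The Karlin–Altschul formula is correct exactly when $r_-<r<r_+$. Outside this range, one sequence acts as common noise, and its value at the critical length decides which law replaces the formula.

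Our results do not cover non-integer scores, scores of the form $F_1(x)+F_2(y)$, gaps, or Markov letters. We also leave open the lengths with $\log n\ll m=n^{o(1)}$, which lie between Theorems 4.1 and 5.1.

## Appendix A. Proofs

### A.1. Proofs of Section 3

**Proof of Lemma 3.2.** (1) The difference $H-H_X-H_Y$ is the mutual information of $\nu$. It is positive because, by Assumption 3.1, $\nu$ is not a product law.

(2) If $r_-=0$, then $\Lambda_{\theta_*}\equiv0$, so $f\ge0$ and $r_s=0$. Now let $r_->0$ and put $b=1/a$. Differentiating $b\log\mathbb Ee^{\Lambda_\theta(X)/b}=0$ once and twice in $\theta$ gives
$$H_Xb'=\bar F,\qquad H_Xb''=\mathbb E_\nu\Lambda''+a\operatorname{Var}_\nu(\Lambda'-ab'\Lambda)>0 .$$
By (3.1), $1/\varrho=\theta b'-b$. Hence $(1/\varrho)'=\theta b''>0$ and $(b/\theta)'=1/(\varrho\theta^2)>0$.

As $\theta\uparrow\theta_0$, the function $\Lambda_\theta/\theta$ increases to a limit with positive maximum. This limit is $f$ when $\theta_0=\infty$. Note that $a\theta$ is the positive root $t$ of $\mathbb Ee^{t\Lambda_\theta(X)/\theta}=1$.

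If $\mathbb Ef\ge0$, the limit has mean zero. Then $a\theta\to0$ and $H_X\to0$, while $H-H_X=\mathbb E_\nu[\theta\Lambda'-\Lambda]$ has a positive limit. If $\mathbb Ef<0$, then $\theta_0=\infty$, $a\theta\to\theta_f$ and $\theta\Lambda'-\Lambda\to\ell$. In both cases $\varrho\to r_s$.

(3) Suppose not. Then there are fixed integers $k_x$ such that $\Lambda_\theta(x)=k_x\beta(\theta)$ for all $x$ and uncountably many $\theta\in(\theta_*,\theta_0)$. By analyticity, this proportionality holds for all $\theta$. The $k_x$ take both signs, so $\beta$ is convex and concave. Thus every $\Lambda_\theta(x)$ is linear in $\theta$, and $F$ does not depend on $y$. This contradicts Assumption 3.1. ∎

**Proof of Lemma 3.3.** Consider the characteristic functions of $F(x,y)$, one for each letter $x$. By the definition of $d$, their product has modulus at most $e^{-c\xi^2}$ for $|\xi|\le\pi/d$. The characteristic function of $S$ is therefore bounded there by $e^{-c\Delta\xi^2}$. The summands are bounded and $V\asymp\Delta$, so the characteristic function of $(S-\mu)/\sqrt V$ converges to the Gaussian one, uniformly in the word. Fourier inversion and dominated convergence give the claim. ∎

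**Proof of Lemma 3.4.** First let $\varphi$ not depend on $z$. For $d=1$, the limit and the boundedness claim are the renewal theorem for walks with positive drift, arithmetic or not (Feller 1971, Section XI.9). Convergence is uniform because the functions $\varphi$ are equicontinuous and have a common exponential bound.

For $d>1$, cut the walk at the returns of $g_0[k]$ to zero. Suppose $g_0$ generates a subgroup of order $d'$. The length of a cycle has mean $d'$ and exponential tails, and a cycle visits each residue of the subgroup once on average. The cycle sums generate $\mathbb G\cap(\mathbb R\times\{0\})$ as a closed group. Indeed, if two word sums $w,w'$ have equal residues, then $w-w'$ is the difference of $w+(d-1)w'$ and $dw'$, both of residue zero. The renewal theorem for the cycle sums now gives the claim.

Next, Hoeffding's inequality gives
$$\mathbb Ee^{-|g[k]-u|/C}\le e^{-c|k-k_0|}+2e^{-c(k-k_0)^2/k}.$$
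This proves the last assertion, and it lets us restrict the sum to $|k-k_0|\le u^{2/3}$.

Put $k_1=\lfloor k_0-u^{2/3}\rfloor$. Outside an event of probability $O(e^{-u^c})$, we have $u-g[k_1]\ge cu^{2/3}$, and $|g_1[k]-g_1[k_1]|\le u^{2/5}$ throughout the window. Replacing $g_1[k]$ by $g_1[k_1]$ then changes a term by at most $C'u^{-1/20}e^{-|g[k]-u|/2C}$. These errors sum to $o(1)$.

Now condition on the first $k_1$ letters and apply the first part to the remaining ones. The shift $(g[k_1],g_0[k_1])$ lies in $\mathbb G$, so it leaves the integral unchanged. The central limit theorem for $g_1[k_1]$ completes the proof. ∎

**Proof of Lemma 3.5.** Tilt the $\Delta$ letters of the segment. The quantity in the lemma becomes
$$\mathbb P(g[k]\le0\ \forall k\le h)^2\sum_\Delta\tilde{\mathbb E}\big[e^{-\theta_g(g[\Delta]-s)};\ g[\Delta]\ge s,\ g_1[\Delta]\le y,\ \text{inner conditions}\big].$$
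Condition on the first and last $h$ letters. They decide the inner conditions, which have probability $\tilde{\mathbb P}(g[k]>0\ \forall k\le h)^2$. They move both sums by $O(h)=o(\sqrt L)$.

Apply Lemma 3.4 to the other letters, with $d=1$ and the centred function $g_1-\kappa g$. On $d_g\mathbb Z$, the weight $e^{-\theta_gv}\mathbf 1\{v\ge0\}$ agrees with a Lipschitz function, and its integral is $d_g/(1-e^{-\theta_gd_g})$.

If $y\ge\kappa s+cL$, the constraint on $g_1$ fails with negligible probability, and the limit is $K_g$. In the other case, the constraint reads $z\le o(1)$ whenever $|v|\le h$, and larger $|v|$ are negligible. Sandwich $\mathbf 1\{z\le0\}$ between Lipschitz functions. The limiting Gaussian variable is nondegenerate, so we obtain the factor $1/2$. ∎

### A.2. Proofs of Section 4

Let $\mathbb P^\alpha$ be the law under which the pairs of $\alpha$ are i.i.d. $\nu$ and all other letters are unchanged. Then $d\mathbb P/d\mathbb P^\alpha=e^{-\theta S(\alpha)+(1-a)\Lambda(\omega)}$. Since $me^{-au}\asymp1$, for large $n$ and every event $\mathcal E$,
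$$mn\,\mathbb P(\alpha\text{ is high},\ \mathcal E)\le e^{2\log^2L}\,\mathbb E^\alpha\big[e^{-\theta(S(\alpha)-s)};\ S(\alpha)\ge s,\ \mathcal E\big].\tag{A.1}$$

**Proof of Lemma 4.2.** For fixed $i$, the process $e^{a\Lambda((i,i+\Delta])}$ is a mean-one martingale in $\Delta$. By the maximal inequality, the first claim fails with probability at most $me^{-a(u+\log^2L)}\to0$.

For the second claim, sum (A.1). Lengths outside $\mathcal D$ are negligible by Lemma 3.4 with $g=F$. For $\Delta\in\mathcal D$, Hoeffding's inequality shows that $\mathbb P^\alpha(\alpha\text{ is not typical})$ is negligible. Finally, the starting points near the boundary form a fraction $O(L/m+L/n)$ of the total. ∎

We use the Chen–Stein bound of Arratia et al. (1989, Theorem 1). Let $N$ be a sum of indicators, each independent of the family of indicators outside its neighbourhood. Then
$$|\mathbb P(N=0)-e^{-\mathbb EN}|\le b_1+b_2 .$$
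Here $b_1$ sums the products of the probabilities over ordered pairs of neighbours, including equal pairs. The term $b_2$ sums the joint probabilities over ordered pairs of distinct neighbours.

**Proof of Proposition 4.3.** Let $N$ count the high, typical, locally maximal alignments with $0\le i<m$, $0\le j<n$ and $\Delta\in\mathcal D$. A shortest alignment among those with the best score is locally maximal, unless it is within $h$ of the boundary. By Lemma 4.2, the events $\{M\ge s\}$ and $\{N\ge1\}$ therefore agree w.h.p. The same lemma shows that $Q'=\mathbb E[N\mid X]$ satisfies $Q-Q'\to0$ in probability.

Apply the Chen–Stein bound conditionally on $X$. Declare $\alpha$ and $\alpha'=(i',j',\Delta')$ neighbours if $|j-j'|\le2\Delta_0$. Then $b_1\le CL\,Q'^2/n$, and (A.1) gives $\mathbb EQ'\le CLe^{2\log^2L}$. Hence $b_1\to0$ in probability.

To bound $\mathbb Eb_2$, we apply (A.1) to one member of each pair. There are three kinds of pairs.

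*Distant query segments: $|i-i'|>2\Delta_0$.* Under $\mathbb P^\alpha$, the query letters of $\alpha'$ are i.i.d. $p$ and independent of $Y$. For a typical pair of words,
$$\prod_kp(x_k)=e^{-\Delta_0(H-H_Y)+O(L^{2/3})}\prod_k\nu(x_k\mid y_k).$$
Sum over the query word and use (4.2). This gives $\mathbb P^\alpha(\alpha'\text{ is typical})\le e^{-cL}/m$. For each $\alpha$ there are $O(mL^2)$ such $\alpha'$.

*Nearby segments on different diagonals.* Under $\mathbb P^\alpha$, the two letters of each pair of $\alpha'$ are independent. Their joint law is one of $p\times q$, $\nu_X\times q$, $p\times\nu_Y$ and $\nu_X\times\nu_Y$, and it changes at most four times along $\alpha'$. So it is constant on a run of length at least $\Delta'/5$.

Since $\nu$ is not a product law, the expected count of some pair $(x,y)$ on this run differs by at least $cL$ from its typical value. This count depends on $O(L)$ independent variables, namely pairs of $\alpha$ and single letters. Each of them changes it by at most 2. The bounded-differences inequality gives $\mathbb P^\alpha(\alpha'\text{ is typical})\le e^{-cL}$.

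*Nearby segments on the same diagonal.* If both alignments are locally maximal, their left ends coincide or differ by more than $h$. Otherwise the scores between these ends would have a sum that is both positive and nonpositive. The same holds for the right ends. So one alignment, say $\alpha'$, has its first or last $h$ pairs outside the other. Under $\mathbb P^\alpha$ these pairs are i.i.d. $p\times q$, and their sum is positive with probability at most $e^{-ch}$.

For each $\alpha$ there are $O(L^3)$ choices of $\alpha'$ of the last two kinds. Hence $\mathbb Eb_2$ is negligible. ∎

**Proof of Proposition 4.4 in cases (a) and (b).** Split $Q=Q_1+Q_2+Q_3$ according to whether $\Lambda(\omega)-u$ lies in $(-\infty,-L^{1/3}]$, $(-L^{1/3},L^{1/3}]$ or $(L^{1/3},\infty)$. By Lemma 4.2, $Q_3=0$ w.h.p.

Apply Lemma 3.5 with $g=F$ and $g_1=\Lambda$, so that $\kappa s=\Delta_0\bar\Lambda$. In case (b), $\kappa>0$, and $\Lambda\not\equiv\kappa F$ because $F$ depends on $y$. By (4.1), we get $\mathbb EQ_1=\lambda+o(1)$ and $\mathbb EQ_2=o(1)$.

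By Chernoff's bound, each term of $Q_1$ is at most $e^{\Lambda(\omega)-u}\le e^{-L^{1/3}}$. Each term is independent of all but $O(L^2)$ others. Thus $\operatorname{Var}Q_1\le CL^2e^{-L^{1/3}}\mathbb EQ_1\to0$. ∎

**Proof of Proposition 4.4 in case (c).** Let $\mathbb P^\omega$ give the letters of $\omega$ the law $\nu_X$, and write $v=\Lambda(\omega)-u$. Then $d\mathbb P/d\mathbb P^\omega=e^{-au}e^{-av}$.

*Step 1: one segment.* Tilt the database letters of $\alpha$ to $\nu(\cdot\mid X_k)$. Since $ne^{-\theta s}=\sqrt L\,e^{-u}$, we obtain
$$w_\omega=\sqrt L\,e^v\,\mathbb E^\alpha\big[e^{-\theta(S(\alpha)-s)};\ S(\alpha)\ge s,\ \alpha\text{ is locally maximal}\mid X\big]\le\sqrt L\,e^v.\tag{A.2}$$
Call $\omega$ *regular* if each letter count is within $L^{3/4}$ of its mean under $\mathbb P^\omega$. In that case $\Lambda''(\omega)\sim\tau L$.

Condition on the first and last $h$ pairs and on the outer pairs, and apply Lemma 3.3 to the remaining pairs. Uniformly over regular $\omega$ with $\Delta\in\mathcal D$,
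$$w_\omega=e^v\Big(\phi(\zeta)\,\chi(f(\omega)-s)\,U^h\hat U^h+o(1)\Big),\qquad\zeta=\frac{\Lambda'(\omega)-s}{\sqrt{\tau L}}.\tag{A.3}$$
Here $U^h$ and $\hat U^h$ are the probabilities (4.3), restricted to $t\le h$, at the two ends of $\omega$. In particular, $w_\omega\le Ce^v$ for regular $\omega$.

By (A.2), $e^{-av}\min(1,w_\omega)\le\sqrt L$ always. Events of negligible $\mathbb P^\omega$-probability, such as irregularity, can therefore be ignored below.

*Step 2: blocks.* For each $i$, Lemma 3.4 gives
$$\sum_{\Delta\in\mathcal D}\mathbb E\min(1,w_\omega)=e^{-au}\sum_{\Delta\in\mathcal D}\mathbb E^\omega\big[e^{-av}\min(1,w_\omega)\big]=O(1/m).$$
So any deterministic set of $o(m)$ starting points contributes $o_{\mathbb P}(1)$ to $Q$.

Divide $[0,m)$ into blocks of $\lceil L^2\rceil$ starting points, separated by gaps of length $\lceil2\Delta_0\rceil$. Discard the gaps and any incomplete block. The contributions $Q_{\mathcal B}$ of the blocks $\mathcal B$ are i.i.d. With $\eta(x)=(1-e^{-tx})/x$,
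$$1-\mathbb Ee^{-tQ_{\mathcal B}}=e^{-au}\sum_{i\in\mathcal B}\ \sum_{\Delta\in\mathcal D}\mathbb E^\omega\big[e^{-av}\,w_\omega\,\eta(Q_{\mathcal B})\big].\tag{A.4}$$

The integrand is at most $e^{-av}\min(1,tw_\omega)$, so the inner sum is bounded. There are $(1+o(1))m/|\mathcal B|$ blocks. It thus suffices to show that the inner sum equals $t^a\mathcal K(u-\log t,s)+o(1)$ whenever $i$ is more than $h$ from the ends of $\mathcal B$. By Lemma 3.4 and (4.1), we may also assume $|\Delta-\Delta_0|\le L^{2/3}/2$.

*Step 3: one cluster.* Let $\omega'$ be another segment of the block, with one end more than $h$ from the corresponding end of $\omega$. Under $\mathbb P^\omega$, the difference $\Lambda(\omega')-\Lambda(\omega)$ is a sum of more than $h$ independent bounded terms. Each has mean $\mathbb E\Lambda(X)<0$ or $-\bar\Lambda<0$. By Hoeffding's inequality and (A.2), all such $\omega'$ together contribute at most $e^{v-ch}$ to $Q_{\mathcal B}$, outside a negligible event.

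The remaining $\omega'$ arise by moving the two ends of $\omega$ outwards by $k,l\in[-h,h]$. Outside a negligible event they are all regular, and their values of $\zeta$ differ from that of $\omega$ by $O(h/\sqrt L)$.

Call the letters within $2h$ of either end of $\omega$ the *flanks*. Their law is that of Section 4.2, whatever $\Delta$ is. With $\rho=f(\omega)-s$, formula (A.3) gives
$$w_\omega=e^v\big(\phi(\zeta)A_0^h(\rho)+o(1)\big),\qquad Q_{\mathcal B}=e^v\big(\phi(\zeta)A^h(\rho)+o(1)\,T^h\big).$$
Here $A^h$ and $A^h_0$ are $A$ and $A_0$ with $|k|,|l|\le h$ and with $t\le h$ in (4.3), and $T^h=\sum_{|k|,|l|\le h}e^{D_k+\hat D_l}$. These variables depend only on the flanks. In the construction of Section 4.2, they converge almost surely to $A$, $A_0$ and a finite limit.

*Step 4: summing over the length.* The bound in Lemma 3.4 holds conditionally on the flanks, and $T^h$ is tight. Hence the part of the inner sum in (A.4) with $|v|>C_1$ or $T^h>C_1$ tends to zero as $C_1\to\infty$, uniformly in large $n$. On the complement, the errors in Step 3 are uniformly $o(1)$, and $\eta$ is bounded and Lipschitz.

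We may therefore replace the integrand by $t^a\Psi^h(v+\log t,\rho,\zeta)$, where $\Psi^h$ is $\Psi$ built from $A^h$ and $A_0^h$. Given the flanks, this function satisfies the hypotheses of Lemma 3.4 with a nonrandom constant.

Let $g_1=\Lambda'-\bar F\Lambda/\bar\Lambda$, which is centred under $\nu_X$. By (4.1),
$$\zeta=\frac{g_1(\omega)}{\sqrt{\tau L}}+O\Big(\frac{|v|}{\sqrt L}\Big)+o(1),\qquad\frac{\Delta_0\operatorname{Var}_\nu g_1}{\tau L}\to\sigma^2 .$$
Condition on the flanks, and apply Lemma 3.4 to the other letters of $\omega$ with $(g,g_0)=(\Lambda,f\bmod d)$. The flanks shift $(g,g_0)$ by an element of $\mathbb G$, and they shift $g_1$ by $O(h)$. The inner sum in (A.4) is thus
$$\frac{t^a}{\bar\Lambda}\int_{\mathbb G}\mathbb E\,\Psi^h(v-u+\log t,\rho-s,\sigma Z)\,\mathfrak h(dv,d\rho)+o(1).$$
By dominated convergence, this equals $t^a\mathcal K(u-\log t,s)+o(1)$. ∎

**Proof of Theorem 4.1.** Cases (a)–(c) follow from Propositions 4.3 and 4.4, the latter with $t=1$. The statements about $\theta$ and $\mathcal K$ follow from Lemma 3.2 and Section 4.2.

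In cases (d) and (e), we have $me^{-\theta_fs}\asymp1$. Call a query segment with $0\le i<m$ *rich* if $f(\omega)\ge s$. Now put $\Delta_0=\bar s/\tilde{\mathbb E}f$ and define $\mathcal D$ accordingly. Let $\mathbb P^\omega$ tilt the letters of $\omega$ by $e^{\theta_ff}$. Then
$$m\,\mathbb P(\omega\text{ is rich},\ \mathcal E)\le C\,\mathbb E^\omega\big[e^{-\theta_f(f(\omega)-s)};\ f(\omega)\ge s,\ \mathcal E\big].\tag{A.5}$$

By (A.5) and Lemma 3.4, the expected number of rich segments is bounded. W.h.p. the following hold:

1. There are at most $L$ rich segments. Each has $\Delta\in\mathcal D$, lies in $(h,m-h]$, and has $f(\omega)\le s+\log L$.
2. Any two overlapping rich segments have a symmetric difference of at most $h$ letters.

The first property follows as in Lemma 4.2. For the second, use (A.5) and the Hoeffding bound of Step 3, with $f$ in place of $\Lambda$.

Let $N_\pm$ count the rich segments that are locally maximal for $f$, have $\Delta\in\mathcal D$, and satisfy $\ell(\omega)\le L\pm L^{1/3}$. Apply Lemma 3.5 with $g=f$, $g_1=\ell$ and level $\bar s$. Here $\kappa\bar s=(r/r_s)L+o(\sqrt L)$. Also $\ell\not\equiv\kappa f$, because $\ell\ge0$ while $f$ takes a negative value. We get $\mathbb EN_\pm=\lambda+o(1)$, so $N_-=N_+$ w.h.p.

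Apply the Chen–Stein bound to $N_-$, with neighbours $|i-i'|\le2\Delta_0$. We have $b_1=O(L/m)$. The term $b_2$ is negligible by (A.5) and the same-diagonal argument in the proof of Proposition 4.3. Hence $\mathbb P(N_-=0)=e^{-\lambda}+o(1)$. It remains to compare $M$ with $N_\pm$.

Suppose $N_-\ge1$, and fix a segment $\omega$ that it counts. Each of $\lfloor n/\Delta\rfloor$ disjoint database words scores $f(\omega)$ against it with probability $e^{-\ell(\omega)}\ge e^{L^{1/3}}/n$. So $M\ge s$ w.h.p. on this event.

Conversely, an alignment with score at least $s$ has a rich query segment $\omega$. By property 1, at most $\log L$ of its pairs have $F(x,y)<f(x)$. Given $X$, this has probability at most $e^{-\ell(\omega)+O(\log^2L)}$ at each database position. A union bound shows that w.h.p. no such alignment has $\ell(\omega)>L+L^{1/4}$.

Among the rich segments overlapping $\omega$, choose a shortest one with the largest $f$-sum. By properties 1 and 2, it is locally maximal, and its $\ell$-sum is at most $L+L^{1/4}+Ch\le L+L^{1/3}$. Thus $M\ge s$ implies $N_+\ge1$, outside an event of vanishing probability. ∎

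### A.3. Proof of Section 5

**Proof of Theorem 5.1.** We have $\theta\ge\theta_0$, so $\psi(\theta)\ge0$ and $\psi'(\theta)>0$. If $\gamma\ge\gamma_0$, then $\psi(\theta)=0$. In all cases $m\psi(\theta)=\bar\gamma L\psi(\theta)+O(1)$. Put
$$x_0=\frac{1+\bar\gamma\psi(\theta)}{\theta}=\bar\gamma\psi'(\theta).$$
By Donsker's theorem, $g(\omega)=\Delta\,\mathbb Eg(X)+O_{\mathbb P}(\sqrt L)$ for each fixed $g$, uniformly over query segments.

*Upper bound.* Fix $\vartheta>0$. Apply Chernoff's bound given $X$, and sum over at most $nm^2$ alignments. W.h.p. all of them satisfy
$$\vartheta S(\alpha)\le L+\Lambda_\vartheta(\omega)+3\log L.\tag{A.6}$$
Fix $\delta>0$. By the choice of $x_0$, for $\vartheta=\theta\pm\epsilon$,
$$1+t\psi(\vartheta)-\vartheta x_0=(t-\bar\gamma)\psi(\vartheta)+O(\epsilon^2).$$

For $t\le\bar\gamma-\delta$, take $\vartheta=\theta+\epsilon$, so that $\psi(\vartheta)\ge c\epsilon$. The range $\bar\gamma+\delta\le t\le\gamma$ is nonempty only if $\theta=\theta_0$. There take $\vartheta=\theta-\epsilon$, so that $\psi(\vartheta)\le-c\epsilon$. For small $\epsilon$, the displayed expression is uniformly negative in both ranges.

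By (A.6), w.h.p. all alignments with $|\Delta-\bar\gamma L|>\delta L$ score at most $(x_0-c_\delta)L$, for some $c_\delta>0$. For the other alignments, use (A.6) with $\vartheta=\theta$, together with $\Delta\psi(\theta)\le m\psi(\theta)$. By Donsker's theorem, the normalized score is asymptotically stochastically bounded above by
$$\sqrt{\operatorname{Var}\Lambda_\theta(X)}\ \max\{W(t')-W(t):\ 0\le t\le t'\le\gamma,\ |t'-t-\bar\gamma|\le\delta\}.$$
Let $\delta\downarrow0$ and use the continuity of $W$.

*Lower bound.* Let $\omega$ maximize $\Lambda_\theta(\omega)$ among query segments of length $\Delta=\lfloor\bar\gamma L\rfloor$. Put
$$y=\frac{L+\Lambda_\theta(\omega)-3\log L}{\theta}.$$
Both $y$ and $\Lambda'_\theta(\omega)$ equal $x_0L+O_{\mathbb P}(\sqrt L)$. By Lemma 3.3, w.h.p. the tilted conditional probability of a score in $[y,y+d]$ is at least $1/L$.

Undoing the tilt, a database word scores at least $y$ against $\omega$ with conditional probability at least $e^{\Lambda_\theta(\omega)-\theta(y+d)}/L\ge cL^2/n$. There are $\lfloor n/\Delta\rfloor$ disjoint words, so $M\ge y$ w.h.p. By Donsker's theorem, $(\theta y-L-m\psi(\theta))/\sqrt L$ converges to the stated limit. ∎
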